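\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\As}{\mathcal A}
\newcommand{\Cs}{\mathcal C}
\newcommand{\Ds}{\mathcal D}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ss}{\mathcal S}
\newcommand{\BH}{\mathcal B(\mathcal H)}
\newcommand{\tQ}{\times^Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\Large\bf Warped Convolutions, Rieffel Deformations\\ and Fell Absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Buchholz, Lechner and Summers proved that warped convolution turns a covariant representation of a $C^*$--dynamical system over $\RR^n$ into a covariant representation of its Rieffel deformation, and that one is faithful exactly when the other is. We derive this theorem from a single identity: an explicit unitary carries the operator by which Rieffel defines his norm into a multiple of the warped convolution. The identity follows from Fourier inversion and involves only absolutely convergent integrals. It also shows that the integrals defining the warped convolution converge strongly on the whole Hilbert space.
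\end{abstract}

\section{Introduction}

Warped convolution deforms the operators on a Hilbert space which carries a unitary representation $U$ of $\RR^n$. It was introduced by Buchholz and Summers \cite{BuSu} in order to extend a construction of Grosse and Lechner \cite{GrLe} from free fields to general quantum field theories. Rieffel's earlier procedure \cite{Ri} keeps the smooth elements of a $C^*$--algebra $\As$ and changes their product and norm, producing a new $C^*$--algebra $\As^Q$. The main theorem of Buchholz, Lechner and Summers \cite[Thms.~2.6 and 2.8]{BLS} connects the two. For every covariant representation $\pi$ of $\As$, the warped convolutions $\pi(A)_Q$ define a covariant representation of $\As^Q$, and the latter is faithful if and only if $\pi$ is.

The proof in \cite{BLS} treats the required properties one at a time. The operators are constructed on a dense domain by means of mollified oscillatory integrals, and their adjoints and products are then computed. Boundedness is deduced from the stability of the smooth algebra under the holomorphic calculus of $\As^Q$ \cite[Cor.~7.6]{Ri}. Faithfulness needs an inversion formula together with the determination of the smooth elements of $\As^Q$ \cite[Thm.~7.1]{Ri}. The algebraic part was later incorporated into a general theory of deformed modules \cite{LeWa}.

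Another road leads through crossed products \cite{Ka,BNS}, cf.\ also \cite{An}. Its most direct form is due to Neshveyev \cite{Ne}, who gives an explicit isomorphism between the crossed products of $\As$ and $\As^Q$, using Rieffel's theorem $(\As^Q)^{-Q}=\As$. To reach the result of \cite{BLS} from there, one still has to pass to multiplier algebras, identify the resulting operators with the spectral integrals, and prove faithfulness. The last step is not automatic, since a faithful $\pi$ need not give a faithful representation of the crossed product.

We show here that these steps can be bypassed. By its definition, $\As^Q$ has a representation $\Lambda$ on $L^2(\RR^n)\otimes\Hs$ for each representation $\pi$ of $\As$ on $\Hs$. For covariant $\pi$ we write down a unitary $V$ such that
\begin{equation}\label{main}
V^{-1}\Lambda(A)\,V = 1\otimes\pi(A)_Q\,.
\end{equation}
Boundedness, the rules for products and adjoints, and the equality of norms can all be read off from this relation. Of Rieffel's theory we use only the construction of $\As^Q$, without which the theorem cannot be stated. An appendix verifies that construction as well.

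The ingredients of \eqref{main} have precedents. The unitary $V$ combines Fell's absorption principle \cite{Fe} with a remark made in a footnote in \cite[Sec.~2.2]{BLS}: multiplying $U$ by a character translates the warped operator. Unitaries of a similar kind appear in the theory of cocycle deformations \cite{BNS}. Our formula \eqref{cutoff} is a represented form of Neshveyev's map $\Theta_J$, and the first line of \eqref{compute} is the computation behind \cite[Thm.~1.1]{Ne}. For torus actions, deformed representations on the original Hilbert space go back to Connes and Landi \cite{CoLa}. For the Weyl calculus, \eqref{main} corresponds to the familiar fact that left Moyal multiplication is left multiplication on Hilbert--Schmidt operators, cf.\ \cite{BeMa}. Our contribution is relation \eqref{main} for arbitrary covariant representations and the resulting proof.

Section~\ref{proof} contains the definitions and the proof, followed by two supplements. Section~\ref{conclusions} offers some closing remarks. We do not revisit the applications to field theory made in \cite{BLS}.

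\section{Warped Convolutions and the Regular Representation}\label{proof}

We work in the setting of \cite{BLS}. Thus $xy$ is a symmetric bilinear form on $\RR^n$ of determinant $\pm1$, and $Q$ is a real matrix with $xQy=-yQx$. We include a factor $(2\pi)^{-n/2}$ in the Lebesgue measure, so that
$$
\widehat g(p)\doteq\int\! dx\,e^{-ipx}g(x)\,,\qquad g(x)=\int\! dp\,e^{ipx}\,\widehat g(p)
$$
for Schwartz functions with values in a Banach space. Let $\As$ be a $C^*$--algebra with a strongly continuous automorphic action $\alpha$ of $\RR^n$. Its smooth elements form the algebra $\As^\infty$, with norms $\|A\|_m\doteq\sum_{|\mu|\le m}\|\partial_x^\mu\alpha_x(A)|_{x=0}\|$. No assumption of unitality or separability is made, and $Q$ may be singular.

\subsection{The Rieffel Algebra}\label{rieffel}

We first recall the definition of $\As^Q$ \cite[Chs.~2--4]{Ri}; for summaries see \cite[Sec.~4]{KNW} and \cite{Ne}, whose conventions differ from ours by linear changes of variables. The deformed product on $\As^\infty$ is
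\begin{equation}\label{product}
A\tQ B\doteq\lim_{\eps\to0}\iint\! dx\,dy\,f(\eps x,\eps y)\,e^{-ixy}\,\alpha_{Qx}(A)\,\alpha_y(B)\,,
\end{equation}
where $f\in\Ss(\RR^{2n})$ and $f(0,0)=1$. Let $X$ be the Hilbert $\As$--module obtained by completing $\Ss(\RR^n,\As)$ for the inner product $\langle g_1,g_2\rangle=\int dz\,g_1(z)^*g_2(z)$. Deformed left multiplication by the function $z\mapsto\alpha_z(A)$ is the operator
\begin{equation}\label{L}
(L_A\,g)(z)\doteq\int\! dp\,e^{ipz}\,\alpha_{z+Qp}(A)\,\widehat g(p)\,,\qquad g\in\Ss(\RR^n,\As)\,.
\end{equation}
The map $A\mapsto L_A$ is an injective $*$--homomorphism of $(\As^\infty,\tQ)$ into the bounded adjointable operators on $X$, and Rieffel's norm is
\begin{equation}\label{norm}
\|A\|^Q\doteq\|L_A\|\le c\,\|A\|_{2n+2}\,.
\end{equation}
These facts are proved in the appendix. The completion $\As^Q$ is thus a $C^*$--algebra of operators on $X$. The action $\alpha$ extends to it, being implemented by the translations of $X$.

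Now let $\pi$ be a nondegenerate representation of $\As$ on $\Hs$. As for any Hilbert module, $S\mapsto S\otimes1$ represents the adjointable operators on the Hilbert space $X\otimes_\pi\Hs$ \cite[Ch.~4]{La}. This representation is faithful if $\pi$ is, because $\|Sg\otimes\Phi\|^2=\langle\Phi,\pi(\langle Sg,Sg\rangle)\Phi\rangle$. The map $g\otimes\Phi\mapsto\pi(g(\cdot))\Phi$ identifies $X\otimes_\pi\Hs$ with $L^2(\RR^n,\Hs)=L^2(\RR^n)\otimes\Hs$. So $\As^Q$ has a representation $\Lambda$ on this space, the regular representation, which is \emph{faithful if $\pi$ is}. For $A\in\As^\infty$ it is given by
\begin{equation}\label{Lambda}
(\Lambda(A)g)(z)=\int\! dp\,e^{ipz}\,\pi(\alpha_{z+Qp}(A))\,\widehat g(p)\,,\qquad g\in\Ss(\RR^n,\Hs)\,.
\end{equation}
Indeed, on sums of elementary tensors this is \eqref{L}, and the general case follows by approximating $\widehat g$ in $L^1\cap L^2$.

\subsection{The Representation Theorem}

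Let $U(y)=e^{iPy}=\int e^{ixy}dE(x)$ be a continuous unitary representation of $\RR^n$ on $\Hs$. We also write $\alpha_x=\mathrm{Ad}\,U(x)$, and we denote by $\Cs^\infty$ the algebra of all $T\in\BH$ for which $x\mapsto\alpha_x(T)$ is smooth in norm. For a smooth function $a:\RR^n\to\BH$ and a bounded Borel set $\Gamma$ consider the strong limits
\begin{equation}\label{spectral}
\int_\Gamma a\,dE\doteq\lim_{F\nearrow1}\int_\Gamma a(x)\,F\,dE(x)\,,\qquad
\int_\Gamma dE\,a\doteq\lim_{F\nearrow1}\int_\Gamma dE(x)\,F\,a(x)\,.
\end{equation}
Here $F$ runs through the projections of finite rank, so the integrals on the right are defined by ordinary spectral theory. The warped convolution $T_Q$ of $T\in\Cs^\infty$ is defined in \cite{BLS} by inserting $a(x)=\alpha_{Qx}(T)$ into either expression and letting $\Gamma\nearrow\RR^n$ on smooth vectors. The existence and equality of these limits will be part of what we prove.

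\begin{lemma}\label{fourier}
For $a\in\Ss(\RR^n,\BH)$ define the bounded operator $a(P)\doteq\int dy\,\widehat a(y)\,U(y)$ as a strong integral. Then the limits \eqref{spectral} exist, and
$$
\int_\Gamma a\,dE=a(P)E(\Gamma)\,,\qquad \int_\Gamma dE\,a=\big(a^*(P)E(\Gamma)\big)^*.
$$
\end{lemma}

\begin{proof}
Insert $a(x)=\int dy\,e^{ixy}\,\widehat a(y)$. By Fubini's theorem the two integrals containing $F$ become
$$
\int\! dy\,\widehat a(y)\,F\,U(y)E(\Gamma)\qquad\text{and}\qquad\int\! dy\,E(\Gamma)U(y)\,F\,\widehat a(y)\,.
$$
Since $\|\widehat a(\cdot)\|$ is integrable and $F\to1$ uniformly on compact subsets of $\Hs$, they converge strongly to the same expressions without $F$. It remains to note that $\widehat{a^*}(y)=\widehat a(-y)^*$.
\end{proof}

The integrals \eqref{spectral} involve only the values of $a$ on $\Gamma$, so any smooth $a$ may be cut off outside $\Gamma$. Hence the first of them defines $T_Q$ on the dense space $\Ds_0$ of vectors with compact spectral support:
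\begin{equation}\label{cutoff}
T_Q\,\Phi=a(P)\,\Phi\quad\text{if }\ \Phi=E(\Gamma)\Phi\ \text{ and }\ a(x)=\alpha_{Qx}(T)\ \text{ for }x\in\Gamma,
\end{equation}
where $a\in\Ss(\RR^n,\BH)$ is otherwise arbitrary. Replacing $a$ by $\alpha_y\circ a$ gives
\begin{equation}\label{covariance}
U(y)\,T_Q\,U(y)^{-1}=(\alpha_y(T))_Q\quad\text{on }\Ds_0\,.
\end{equation}

Suppose now that $\pi$ is covariant, that is, $\pi\circ\alpha_x=\alpha_x\circ\pi$. Then $\pi(\As^\infty)\subset\Cs^\infty$. Define $V$ on $L^2(\RR^n,\Hs)$ by
$$
(Vk)(z)\doteq U(z)\int\! dp\,e^{ipz}\,U(Qp)\,k(p)\,.
$$
It is the product of a Fourier transformation and two multiplications by unitary valued functions, hence unitary.

\begin{lemma}\label{absorption}
Let $\pi$ be covariant and nondegenerate, let $A\in\As^\infty$, and put $T=\pi(A)$. Then
$$
\Lambda(A)\,V(h\otimes\Phi)=V(h\otimes T_Q\Phi)\,,\qquad h\in C_c^\infty(\RR^n),\ \ \Phi\in\Ds_0\,.
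$$
\end{lemma}

\begin{proof}
Let $\Phi=E(\Gamma)\Phi$ with $\Gamma$ compact, and put $g\doteq V(h\otimes\Phi)$. Then
$$
g(z)=\int\! dp\,h(p)\,e^{ipz}\,U(z+Qp)\Phi\,,\qquad
\widehat g(q)=\int_\Gamma h(q-x)\,e^{ixQq}\,dE(x)\Phi\,,
$$
as one sees from the spectral representation of $U$ by substituting $q=p+x$. So $\widehat g$ is smooth and supported in the compact set $K\doteq\Gamma+\supp h$. Choose $a\in\Ss(\RR^n,\BH)$ with $a(x)=\alpha_{Qx}(T)$ on $K$, and set $a_p(x)\doteq\alpha_{-Qp}(a(x+p))$. By \eqref{Lambda}, Fourier inversion and Fubini's theorem,
\begin{equation}\label{compute}
\begin{split}
(\Lambda(A)g)(z)&=\int\! dq\,e^{iqz}\,\alpha_z(a(q))\,\widehat g(q)=\int\! dy\,\alpha_z(\widehat a(y))\,g(z+y)\\
&=\int\! dp\,h(p)\,e^{ipz}\,U(z+Qp)\int\! dy\,e^{ipy}\,\alpha_{-Qp}(\widehat a(y))\,U(y)\Phi\\
&=\int\! dp\,h(p)\,e^{ipz}\,U(z+Qp)\,a_p(P)\Phi\,.
\end{split}
\end{equation}
For $p\in\supp h$ and $x\in\Gamma$ one has $a_p(x)=\alpha_{Qx}(T)$. Hence $a_p(P)\Phi=T_Q\Phi$ by \eqref{cutoff}, and the last line equals $V(h\otimes T_Q\Phi)(z)$.
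\end{proof}

The theorem of Buchholz, Lechner and Summers follows.

\begin{theorem}\label{theorem}
Let $\pi$ be any covariant representation of $\As$ on $\Hs$.
\begin{enumerate}
\item[(i)] For $A\in\As^\infty$ and $a(x)=\alpha_{Qx}(\pi(A))$, both integrals \eqref{spectral} converge strongly on all of $\Hs$, as $\Gamma\nearrow\RR^n$, to the same bounded operator $\pi(A)_Q$.
\item[(ii)] The map $A\mapsto\pi(A)_Q$ extends continuously to a representation $\pi^Q$ of the $C^*$--algebra $\As^Q$, and $U(y)\pi^Q(A)U(y)^{-1}=\pi^Q(\alpha_y(A))$ for all $A\in\As^Q$.
\item[(iii)] $\pi^Q$ is faithful, and hence isometric, if and only if $\pi$ is faithful.
\end{enumerate}
\end{theorem}

\begin{proof}
The essential subspace of $\pi$ reduces $U$, and on its complement the operators in Lemma~\ref{fourier} vanish when $a$ takes values in $\pi(\As)$. So we may assume that $\pi$ is nondegenerate.

Taking norms in Lemma~\ref{absorption} gives $\|\pi(A)_Q\Phi\|\le\|\Lambda(A)\|\,\|\Phi\|$ on $\Ds_0$. Thus $\pi(A)_Q$ extends to a bounded operator. Since the vectors $h\otimes\Phi$ are total, \eqref{main} holds for $A\in\As^\infty$. The map $S\mapsto1\otimes S$ is an isometric $*$--homomorphism, and in particular has closed range. Therefore
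$$
1\otimes\pi^Q(A)\doteq V^{-1}\Lambda(A)\,V\,,\qquad A\in\As^Q,
$$
defines a representation $\pi^Q$ which extends $A\mapsto\pi(A)_Q$ and has the same kernel as $\Lambda$. It is covariant by \eqref{covariance} and continuity. This proves (ii).

In particular, $((T^*)_Q)^*=T_Q$ for $T=\pi(A)$, $A\in\As^\infty$. By Lemma~\ref{fourier} and \eqref{cutoff}, the two integrals in (i) are thus $T_QE(\Gamma)$ and $E(\Gamma)T_Q$. Both converge strongly to $T_Q$.

If $\pi$ is faithful, so is $\Lambda$, and hence so is $\pi^Q$. Otherwise $\ker\pi$ is a nonzero closed $\alpha$--invariant subspace. Smoothing with a test function yields a nonzero $A\in\As^\infty\cap\ker\pi$, and then $\pi^Q(A)=\pi(A)_Q=0$. This proves (iii).
\end{proof}

\subsection{Further Consequences}

The proof of the main theorem is complete. We add two supplements, which recover the accompanying statements in \cite{BLS}. Let $\Cs\subset\BH$ be the $C^*$--algebra of operators with norm continuous orbits. Applied to its identity representation, Theorem~\ref{theorem} shows that $T\mapsto T_Q$, $T\in\Cs^\infty$, extends to a faithful covariant representation of $\Cs^Q$. The remaining assertions of \cite[Props.~2.7 and 2.11]{BLS} are as follows.

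\begin{prop}
If $T\in\Cs^\infty$, then $T_Q\in\Cs^\infty$, and $(T_Q)_{Q'}=T_{Q+Q'}$ for all skew symmetric $Q,Q'$. Consequently $T\mapsto T_Q$ is a bijection of $\Cs^\infty$, and the representation of $\Cs^Q$ is irreducible.
\end{prop}

\begin{proof}
The orbit of $T$ is smooth for the norm $\|\cdot\|_{2n+2}$, so $T_Q\in\Cs^\infty$ by \eqref{norm} and \eqref{covariance}. Let $\Phi=E(\Gamma)\Phi$ with $\Gamma$ compact, and let $\chi\in C_c^\infty(\RR^n)$ equal $1$ on $\Gamma$. Put $b(x,v)\doteq\chi(x)\chi(v)\,\alpha_{Q'x+Qv}(T)$. The function $a(x)\doteq b(x,x)$ has Fourier transform $\widehat a(y)=\int dw\,\widehat b(y-w,w)$. Hence \eqref{cutoff} and \eqref{covariance} give
$$
(T_Q)_{Q'}\Phi=\iint\! dy\,dw\,\widehat b(y,w)\,U(y+w)\Phi=a(P)\Phi=T_{Q+Q'}\Phi\,.
$$
As $T_0=T$, warping with $-Q$ inverts warping with $Q$. So the range of the representation contains $\Cs^\infty$, which is weakly dense in $\BH$ by smoothing.
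\end{proof}

In applications $T_Q$ is often presented on smooth vectors as a mollified integral. This formula, too, holds on the whole space.

\begin{prop}
Let $T\in\Cs^\infty$, and let $f\in\Ss(\RR^{2n})$ with $f(0,0)=1$. Then
$$
\lim_{\eps\to0}\iint\! dx\,dy\,f(\eps x,\eps y)\,e^{-ixy}\,\alpha_{Qx}(T)\,U(y)=T_Q
$$
strongly on $\Hs$, and the adjoints converge strongly as well.
\end{prop}

\begin{proof}
We claim that for every $f\in\Ss(\RR^{2n})$
\begin{equation}\label{average}
\iint\! dx\,dy\,f(x,y)\,e^{-ixy}\,\alpha_{Qx}(T)\,U(y)=\iint\! ds\,dp\,\widehat f(s,p)\,e^{ips}\,\alpha_{Qp}(T_Q)\,U(s)\,.
\end{equation}
By linearity and continuity we may take $f(x,y)=\chi(x)h(y)$. With $a(x)\doteq\chi(x)\alpha_{Qx}(T)$, the left side is $\int dy\,h(y)\,\widehat a(y)U(y)=\int dp\,\widehat h(p)\,a(P+p)$. A scalar factor in the first integral \eqref{spectral} can be taken out to the right as a function of $P$. So Lemma~\ref{fourier} and \eqref{covariance} give
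$$
a(P+p)=\alpha_{Qp}(T_Q)\,\chi(P+p)=\alpha_{Qp}(T_Q)\int\! ds\,\widehat\chi(s)\,e^{ips}\,U(s)\,,
$$
which proves \eqref{average}. For the scaled function $f(\eps\,\cdot)$, the right side of \eqref{average} becomes
$$
\iint\! ds\,dp\,\widehat f(s,p)\,e^{i\eps^2ps}\,\alpha_{\eps Qp}(T_Q)\,U(\eps s)\,.
$$
Both assertions now follow by dominated convergence.
\end{proof}

\section{Conclusions}\label{conclusions}

For a covariant representation $\pi$, the regular representation of Rieffel's algebra is a multiple of the one given by warped convolution. The reason is the following. Fell absorption and Fourier transformation decompose the regular covariant pair into the pairs $(\pi,\,y\mapsto e^{ipy}U(y))$, $p\in\RR^n$, and the warped operators belonging to these pairs are all conjugate under the unitaries $U(Qp)$. So a single one of them already has the full Rieffel norm when $\pi$ is faithful, however small the spectrum of $U$ may be. This is why neither the functional calculus nor the smooth elements of the completed algebra $\As^Q$ have to be studied.

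\appendix
\section*{Appendix}

We prove here the properties of $L_A$ stated in Section~\ref{rieffel}. They are due to Rieffel \cite{Ri} and express that $\|\cdot\|^Q$ is a $C^*$--norm, so a reader who accepts the definition of $\As^Q$ may skip this appendix. The methods are standard; the last step is an almost diagonalization argument of the kind used for the Calder\'on--Vaillancourt theorem. The letter $c$ denotes constants independent of $A$.

Integration by parts in \eqref{L} shows that $L_A$ preserves $\Ss(\RR^n,\As)$. If $\widehat g$ approximates $A^*$ times the Dirac measure at $0$, then $(L_Ag)(0)\to AA^*$. So $A\mapsto L_A$ is injective.

\medskip\noindent\textbf{Adjoints.} Substituting $z\to z-Qp$ and then expressing $g_1$ through its Fourier transform, one finds
$$
\langle g_1,L_A\,g_2\rangle=\int\! dz\iint\! dq\,dp\;e^{i(p-q)z+iqQp}\;\widehat g_1(q)^*\,\alpha_z(A)\,\widehat g_2(p)\,.
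$$
Since $qQp=-pQq$, the adjoint of the right side is $\langle g_2,L_{A^*}g_1\rangle$.

\medskip\noindent\textbf{Products.} Let $\Delta$ be the Euclidean Laplacian on $\RR^{2n}$. Then $(1-\Delta)e^{-ixy}=w\,e^{-ixy}$, where $w-1$ is a positive definite quadratic form. Put $MG\doteq(1-\Delta)(G/w)$. If $G:\RR^{2n}\to\As$ is smooth and bounded with all its derivatives, then $M^{n+1}G$ is bounded by a multiple of the integrable function $w^{-n-1}$. Integration by parts and dominated convergence give
$$
I(G)\doteq\iint\! dx\,dy\,e^{-ixy}\,M^{n+1}G=\lim_{j}\iint\! dx\,dy\,e^{-ixy}f_j\,G
$$
for any test functions $f_j$ which tend to $1$ pointwise and boundedly, with each derivative tending to $0$ in the same sense. So the limit \eqref{product} exists and is independent of $f$. It is $\alpha$--equivariant and bounded by $c\,\|A\|_{2n+2}\|B\|_{2n+2}$, hence lies in $\As^\infty$.

Translating the $f_j$ shows that $I(e^{ipy}G(x,y))=I(G(x+p,y))$. Using the cutoffs $\chi(\eps x)\chi(\delta y)$ and letting first $\delta$ and then $\eps$ tend to $0$ shows that $(L_Ag)(z)=I(\alpha_{z+Qx}(A)\,g(z+y))$. Therefore
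\begin{align*}
(L_AL_B\,g)(z)&=\int\! dp\,e^{ipz}\,I\big(e^{ipy}\,\alpha_{z+Qx}(A)\,\alpha_{z+Qp+y}(B)\big)\,\widehat g(p)\\
&=\int\! dp\,e^{ipz}\,\alpha_{z+Qp}(A\tQ B)\,\widehat g(p)=(L_{A\tQ B}\,g)(z)\,.
\end{align*}
Fubini's theorem applies in the first line because $M^{n+1}$ produces only polynomial factors in $p$.

\medskip\noindent\textbf{Boundedness.} Take a faithful nondegenerate covariant representation $\pi$, for instance the regular one induced from a faithful nondegenerate representation of $\As$. For $l\in\ZZ^n$ let $E_l\doteq E(l+[0,1)^n)$. Use \eqref{cutoff} with $a(x)=\chi(x-l)\,\alpha_{Qx}(\pi(A))$, where $\chi\in C_c^\infty(\RR^n)$ equals $1$ on $[0,1]^n$. Then $\|\widehat a(y)\|$ does not depend on $l$ and is at most $c\,\|A\|_{n+1}(1+|y|)^{-n-1}$. So the operators $A_{kl}\doteq E_k\,\pi(A)_Q\,E_l$ satisfy $\|A_{kl}\|\le c\,\|A\|_{n+1}$.

This bound allows us to differentiate \eqref{covariance} between $E_k$ and $E_l$. With $P_j\doteq\int x_j\,dE(x)$ we obtain $[P_j,A_{kl}]=(\delta_jA)_{kl}$, where $i\delta_j$ is the corresponding directional derivative of $\alpha$. Since $\|(P_j-l_j)E_l\|\le1$ for all $l$, it follows that
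$$
(1+|k_j-l_j|)\,\|A_{kl}\|\le\|(\delta_jA)_{kl}\|+3\,\|A_{kl}\|\,.
$$
Choosing $j$ with $|k_j-l_j|$ maximal and iterating $n+1$ times, we get
$$
\|A_{kl}\|\le c\,\|A\|_{2n+2}\,(1+|k-l|)^{-n-1}\,.
$$
The last factor is summable over $k-l\in\ZZ^n$, so Young's inequality gives $\|\pi(A)_Q\|\le c\,\|A\|_{2n+2}$.

Now regard \eqref{Lambda} as the definition of an operator $\Lambda(A)$ on $\Ss(\RR^n,\Hs)$. The proof of Lemma~\ref{absorption} uses nothing else about $\Lambda(A)$. It shows that $\Lambda(A^*)$ is bounded by $c\,\|A\|_{2n+2}$ on the span of the vectors $V(h\otimes\Phi)$, which is dense. The above computation of adjoints also gives $\langle g_1,\Lambda(A)g_2\rangle=\langle\Lambda(A^*)g_1,g_2\rangle$. Letting $g_1$ run through that span, we see that $\Lambda(A)$ obeys the same bound on all of $\Ss(\RR^n,\Hs)$. Finally, the norm in $X$ of $g\in\Ss(\RR^n,\As)$ is the supremum of $\|\pi(g(\cdot))\Phi\|_{L^2}$ over unit vectors $\Phi$. Hence $\|L_A\|\le c\,\|A\|_{2n+2}$, as stated in \eqref{norm}.

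\end{document}
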